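\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AUT}{\mathcal{A}ut}
\newcommand{\grPGL}{\mathcal{PGL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title[Automorphisms of weighted projective stacks]
{Automorphisms of weighted projective stacks via monic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

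\begin{abstract}
We give a short proof of Noohi's theorem that, over any base scheme, the
self-equivalences of a weighted projective stack $\PP(n_0,\dots,n_r)$ are
modelled by the 2-group $\PGL(n_0,\dots,n_r)$. The essential point is that
every line bundle on this stack is, locally on the base, a power of $\OO(1)$.
We prove this by projecting a divisor from a coordinate point and reading off
its monic equation. The argument rests on Nakayama's lemma. It needs no
cohomology, no Noetherian reduction, and no prior treatment of the case of
a field.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The purpose of this note is to determine the automorphisms of a weighted
projective stack $\PP=\PP(n_0,\dots,n_r)$ by elementary means. The answer was
found by Behrend and Noohi over $\mathbb{C}$ \cite[Theorem 8.1]{BN}. Over an
arbitrary base it is the main theorem of \cite{Actions}. It says that,
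locally on the base, every self-equivalence comes from a graded change of
coordinates, and that every 2-isomorphism between two such comes from a scalar.

As for ordinary projective space \cite[II, Example 7.1.1]{Hart}, the problem
has a formal part and a geometric part. The formal part is to describe the
self-equivalences that preserve $\OO(1)$. The geometric part, where the
difficulty lies, is to show that all line bundles on $\PP$ are, locally on the
base, powers of $\OO(1)$.

In \cite{Actions} the geometric part is proved first over a field, using Weil
divisors. It is then carried to a Noetherian local ring using the vanishing of
$H^1(\PP,\OO)$ and the semicontinuity and base change theorems for stacks.
Noohi's note \cite{Picard} has a base change proof, attributed to Vistoli, and
an elementary proof that occupies four sections. Brochard
\cite[\S 5.2]{Brochard} recovers the result from his theory of Picard functors
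of algebraic stacks. Our argument works on the cone $\bbA^{r+1}-\{0\}$, over
all rings at once, and has two steps:

\begin{quote}
1) choose a homogeneous section of the line bundle that does not vanish at
$(1,0,\dots,0)$;\\
2) show that its zero scheme is cut out by a homogeneous polynomial monic in
$x_0$, and divide the section by this polynomial.
\end{quote}

The quotient is a trivialization. The tool behind the second step is a
well-known form of Weierstrass preparation (Lemma \ref{L:monic}), essentially
the rank one case of Horrocks' theorem \cite{Horrocks}. We include its short
proof.

The closest earlier use of this tool that we know is by Cherubini, Coquand,
Ritter and W\"arn \cite{CCRW}, who treat ordinary projective space following a
suggestion of Quitt\'e. They trivialize a line bundle on the two charts of
$\bbP^1$, factor the transition function, and reach $\bbP^n$ by a further
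argument. What we add is to apply the lemma once, to the projection of the
cone along the $x_0$-axis. The uniqueness of a monic equation then gives both
its gluing and its homogeneity. No transition functions appear, and the
weights matter only through their positivity.

\medskip
\noindent{\em Organization of the paper}
\medskip

In \S\ref{S:NT}--\S\ref{S:Review} we fix notation and recall how line bundles
on $\PP$ are described on the cone. In \S\ref{S:Main} we prove the following
(see Theorem \ref{T:main}); it is Theorems 1.1 and 6.3 of \cite{Actions}.

\begin{thm}[Noohi]
Let $S$ be any scheme, let $r\geq 1$, and let $n_0,\dots,n_r$ be positive
integers. The natural morphism
$$\grPGL_S(n_0,\dots,n_r)\to\AUT\PP_S(n_0,\dots,n_r)$$
is an equivalence of group stacks.
\end{thm}

The remaining sections are not needed for the proof. In \S\ref{S:Examples} we
illustrate the role of the hypotheses. In \S\ref{S:Application} we deduce the
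lifting theorem for group actions that is the principal application in
\cite{Actions}.

\tableofcontents

\section{Notation and terminology}\label{S:NT}

We fix positive integers $n_0,\dots,n_r$, with $r\geq 1$ as in \cite{Actions}.
For a commutative ring $R$ we grade $A=R[x_0,\dots,x_r]$ by giving $x_i$ the
\emph{weight} $n_i$, and write $A_m$ for the part of weight $m$. The word
\emph{homogeneous} refers to weights. The words \emph{degree} and \emph{monic}
refer to a single distinguished variable.

Stacks are categories fibered in groupoids; this is equivalent to the language
of presheaves of groupoids used in \cite{Actions}. For a stack $\X$ over $S$,
the group stack $\AUT\X$ has as its $T$-points the self-equivalences of $\X_T$
over $T$ and the 2-isomorphisms between them. For a group stack, $\pi_0$ is
the sheaf associated to the presheaf of isomorphism classes, and $\pi_1$ is the
sheaf of automorphisms of the unit.

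Torsors under $\Gm$ are Zariski locally trivial and are equivalent to line
bundles. The category of $S$-schemes may be given any subcanonical topology
that refines the Zariski topology and for which $\PP$ is a stack, such as the
Zariski, \'etale, fppf or fpqc topology. Our proofs use only Zariski covers.

\section{Review of weighted projective stacks}\label{S:Review}

Let $\Gm$ act on an $S$-scheme $X$. An object of $[X/\Gm]$ over $T$ is a pair
$(E,\alpha)$, where $E\to T$ is a $\Gm$-torsor and $\alpha\colon E\to X$ is an
equivariant $S$-morphism. Arrows are maps of torsors compatible with the maps
to $X$. The tautological line bundle $\OO(1)$ assigns to $(E,\alpha)$ the line
bundle corresponding to $E$, namely the sheaf of functions of weight one on
$E$. Its tensor powers are denoted by $\OO(m)$.

The weighted projective stack is $\PP=[\bbU/\Gm]$, where
$\bbU=\bbA^{r+1}-\{0\}$ and $\lambda\in\Gm$ multiplies $x_i$ by
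$\lambda^{n_i}$. Over $S=\Spec R$, the scheme $\bbU$ is covered by the
invariant affine charts $\bbU_i=\Spec A[x_i^{-1}]$.

A line bundle on $\PP$ is the same as an equivariant line bundle $\LL$ on
$\bbU$. The module $\Gamma(\bbU,\LL)$ is the kernel of the map of graded
modules
$$\prod_i\Gamma(\bbU_i,\LL)\to\prod_{i,j}\Gamma(\bbU_i\cap\bbU_j,\LL),$$
so it is graded. Its part of weight $m$ is $\Gamma(\PP,\LL\otimes\OO(m))$.
Since localization is exact and the products are finite,
\begin{equation}\label{E:localize}
\Gamma(\bbU,\LL)[x_0^{-1}]=\Gamma(\bbU_0,\LL).
\end{equation}

The next lemma is standard (compare \cite[Lemma 7.1]{Actions}).

\begin{lem}\label{L:extend}
Give the coordinates $y_1,\dots,y_k$ of $\bbA^k_R$ positive weights, where
$k\geq1$. Let $c$ be a homogeneous function of weight $m$ on $\bbA^k_R-\{0\}$.
If $k\geq 2$, or if $m\geq 0$, then $c$ is a polynomial.
\end{lem}

\begin{proof}
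The function $c$ is a Laurent polynomial lying in $R[y_1,\dots,y_k][y_i^{-1}]$
for every $i$. If $k\geq 2$, this excludes negative exponents. If $k=1$, the
exponent of $y_1$ has the sign of $m$.
\end{proof}

In particular,
\begin{equation}\label{E:sections}
\Gamma(\PP_R,\OO(m))=A_m,
\end{equation}
which is $R$ for $m=0$ and zero for $m<0$. By gluing,
$\Gamma(\PP_S,\OO)=\Gamma(S,\OO)$ for every scheme $S$.

\section{Weighted projective general linear 2-groups}\label{S:Main}

In this section we prove the main theorem. We start with the formal part,
which applies to any quotient by $\Gm$.

\subsection{Endomorphisms of a quotient stack}\label{SS:quotient}

Let $\X=[X/\Gm]$, and write $\partial(\lambda)$ for the action of
$\lambda\in\Gm(S)$ on $X$. We recall a construction from \cite{BN,Actions}. An
equivariant $S$-endomorphism $F$ of $X$ induces the endomorphism
$$\bar F\colon\X\to\X,\qquad (E,\alpha)\mapsto(E,F\alpha),$$
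which leaves maps of torsors unchanged. For $\lambda\in\Gm(S)$, multiplication
by $\lambda^{-1}$ on each $E$ is a 2-isomorphism
$$\theta_\lambda\colon\bar F\Ra\overline{F\partial(\lambda)}.$$
We have $\overline{FF'}=\bar F\bar F'$. The composite of $\theta_\lambda$ and
$\theta_\mu$, vertical or horizontal, is $\theta_{\lambda\mu}$.

\begin{prop}\label{P:formal}
Assume that $\Gamma(\X,\OO)=\Gamma(S,\OO)$.
\begin{itemize}
\item[(i)] Every 2-isomorphism $\bar F\Ra\bar F'$ is $\theta_\lambda$ for a
unique $\lambda\in\Gm(S)$, and then $F'=F\partial(\lambda)$.
\item[(ii)] Every $S$-endomorphism $f$ of $\X$ with $f^*\OO(1)\cong\OO(1)$ is
2-isomorphic to some $\bar F$.
\end{itemize}
\end{prop}

\begin{proof}
For $u\in X(T)$, let $\alpha_u\colon\mathbb{G}_{m,T}\to X$ be the orbit map of
$u$. Every object of $\X$ is locally isomorphic to some
$(\mathbb{G}_{m,T},\alpha_u)$.

(i) A 2-isomorphism $\bar F\Ra\bar F'$ assigns to each object $(E,\alpha)$ over
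$T$ an automorphism of $E$, that is, a unit on $T$. By naturality these units
are compatible with all arrows of $\X$, so they form a unit on $\X$. By
hypothesis this unit is $\lambda^{-1}$ for a unique $\lambda\in\Gm(S)$. Since
it is an arrow $(E,F\alpha)\to(E,F'\alpha)$, we have
$F'\alpha=F\partial(\lambda)\alpha$. Taking $\alpha=\alpha_u$ for all $u$ gives
$F'=F\partial(\lambda)$.

(ii) Write $f(E,\alpha)=(E',\alpha')$. An isomorphism $f^*\OO(1)\cong\OO(1)$
amounts to an isomorphism of torsors $E'\cong E$ natural in $(E,\alpha)$.
Transporting $f$ along it, we may assume that $E'=E$ and that $f$ leaves maps
of torsors unchanged. Put $F(u)=\alpha_u'(1)$. This is natural in $T$, so it
defines a morphism $F\colon X\to X$.

Multiplication by $\lambda\in\Gm(T)$ is an arrow
$(\mathbb{G}_{m,T},\alpha_{\lambda u})\to(\mathbb{G}_{m,T},\alpha_u)$. Applying
$f$ to it gives $\alpha'_{\lambda u}(1)=\alpha'_u(\lambda)$, that is,
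$F(\lambda u)=\lambda F(u)$. So $F$ is equivariant and $\alpha_u'=F\alpha_u$.
The equality $\alpha'=F\alpha$ can be checked locally, so it holds for all
objects. Thus $f=\bar F$.
\end{proof}

\subsection{The main theorem}\label{SS:main}

Let $G(T)$ be the group of equivariant $T$-automorphisms of $\bbU_T$. By
\eqref{E:sections}, an element of $G(\Spec R)$ is the same as a pair of
mutually inverse substitutions $x_i\mapsto F_i\in A_{n_i}$. So $G$ is an affine
group scheme, defined by equations in the coefficients of these substitutions.

The 2-group $\PGL(n_0,\dots,n_r)$ is the crossed module
$[\partial\colon\Gm\to G]$, with $G$ acting trivially on $\Gm$. Its objects
over $T$ are the elements $F\in G(T)$, and it has one arrow
$F\to F\partial(\lambda)$ for each $\lambda\in\Gm(T)$. Its stackification is
$\grPGL(n_0,\dots,n_r)=[G/\Gm]$. By \S\ref{SS:quotient}, the rules
$F\mapsto\bar F$ and $\lambda\mapsto\theta_\lambda$ define a strict monoidal
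morphism
$$\Phi\colon\PGL_S(n_0,\dots,n_r)\to\AUT\PP_S.$$

\begin{thm}\label{T:main}
For every scheme $S$, the morphism $\Phi$ is fully faithful and Zariski locally
essentially surjective. Hence it induces an equivalence of group stacks
$$\grPGL_S(n_0,\dots,n_r)\to\AUT\PP_S(n_0,\dots,n_r).$$
In particular, $\pi_0\AUT\PP_S$ is the sheaf cokernel of $\partial$, and
$\pi_1\AUT\PP_S\cong\mu_d$, where $d=\gcd(n_0,\dots,n_r)$.
\end{thm}

The proof requires the classification of line bundles on $\PP$, for which we
use the following lemma. See \cite{Horrocks,CCRW} for other versions.

\begin{lem}\label{L:monic}
Let $V$ be a scheme and $x$ the coordinate on $\bbA^1_V$. Let
$D\subset\bbA^1_V$ be a closed subscheme, finite over $V$, whose ideal sheaf
$I$ is locally principal. Then, locally on $V$, the ideal $I$ is generated by a
unique monic polynomial in $x$.
\end{lem}

\begin{proof}
Monic polynomials that divide each other are equal, which gives uniqueness.

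For existence near $v\in V$, we may take $V=\Spec B$. The fiber $D_v$ is a
finite subscheme of a line over a field, so its coordinate ring has a basis
$1,x,\dots,x^{e-1}$ for some $e\geq0$. By Nakayama's lemma, after shrinking
$V$, these elements generate the finite $B$-module $B[x]/I$. Expressing $x^e$
in terms of them gives a monic $g\in I$ of degree $e$. By counting dimensions,
$g$ cuts out exactly $D_v$ in the fiber over $v$.

Let $Z$ be the support of $I/g\OO$. It is closed, because $I$ is locally
principal. It lies in $\{g=0\}$, which is finite over $V$, so its image in $V$
is closed. We claim that this image misses $v$. At a point $z$ over $v$, write
$I_z=(s)$ and $g=su$. In the local ring of the fiber at $z$, which is a domain,
$g$ and $s$ generate the same nonzero ideal. So $u$ does not vanish at $z$, and
$z\notin Z$. After removing the image of $Z$ from $V$, we have $I=g\OO$.
\end{proof}

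\begin{prop}\label{P:linebundles}
Let $S$ be any scheme and $\LL$ a line bundle on $\PP_S$. Every point $t\in S$
has an open neighborhood over which $\LL\cong\OO(m)$ for some $m\in\bbZ$.
\end{prop}

\begin{proof}
We take $S=\Spec R$, shrink it freely around $t$, and view $\LL$ as an
equivariant line bundle on $\bbU$. We must find a nowhere vanishing homogeneous
section of $\LL$.

\smallskip
\noindent{\em Choosing a section.}
By \eqref{E:localize}, the homogeneous global sections of $\LL$ generate it on
$\bbU_0$. Choose one, $s$, that does not vanish at the point $(1,0,\dots,0)$ of
the fiber over $t$. Choose a section $s'$ of $\LL^{-1}$ in the same way. By
Lemma \ref{L:extend}, $h=ss'$ is a homogeneous polynomial. It does not vanish
at that point, so it has a term $ax_0^N$ with $a\in R$ nonzero at $t$. After
inverting $a$ and rescaling $s'$, we have $a=1$. The weights are positive, so
all other terms of $h$ have smaller degree in $x_0$. Thus $h$ is monic in
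$x_0$.

\smallskip
\noindent{\em Finding its equation.}
Let $D\subset\bbU$ be the zero scheme of $s$, and let $V=\bbA^r_R-\{0\}$, with
coordinates $x_1,\dots,x_r$. Then $\bbA^1_V$, with coordinate $x_0$, is the
complement in $\bbU$ of the punctured $x_0$-axis. On that axis $h=x_0^N$ has no
zeros. So $D$ is a closed subscheme of $\{h=0\}\subset\bbA^1_V$, and is
therefore finite over $V$.

By Lemma \ref{L:monic}, $D$ has a unique monic equation locally on $V$. Its
degree is a locally constant function on $V$. Since $V\to S$ has connected
fibers and a section, this function comes from a locally constant function on
$S$, and we may assume it is a constant $e$. By uniqueness, the local equations
glue to
$$g=x_0^e+c_1x_0^{e-1}+\cdots+c_e,\qquad c_j\in\Gamma(V,\OO).$$

\smallskip
\noindent{\em Dividing by the equation.}
For $i\geq1$, the ideal of $D$ in $A[x_i^{-1}]$ is
$(g)=s\cdot\Gamma(\bbU_i,\LL^{-1})$, which is homogeneous. So it contains the
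component of $g$ of weight $en_0$. That component is a multiple of $g$ and is
monic of degree $e$, hence equal to $g$. Thus $c_j$ is homogeneous of weight
$jn_0>0$. By Lemma \ref{L:extend}, it is a polynomial without constant term.

It follows that $g\in A_{en_0}$ and that $g$, like $s$, has no zeros on the
punctured $x_0$-axis. So $g$ and $s$ have the same zero scheme on all of
$\bbU$. Being monic, $g$ is not a zero divisor. Hence $s/g$ is a nowhere
vanishing section of $\LL$. It is homogeneous, say of weight $-m$, so it
trivializes $\LL\otimes\OO(-m)$ on $\PP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We have $\Gamma(\PP_T,\OO)=\Gamma(T,\OO)$ for every $T$. So $\Phi$ is fully
faithful by Proposition \ref{P:formal}(i).

Let $f$ be a self-equivalence of $\PP_T$, with quasi-inverse $f'$. By
Proposition \ref{P:linebundles}, working Zariski locally we may assume that
$T=\Spec R$ with $R\neq0$, and that
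$$f^*\OO(1)\cong\OO(a),\qquad f'^*\OO(1)\cong\OO(b).$$
Then $\OO(ab-1)$ and $\OO(1-ab)$ are trivial, so both have nonzero sections,
and \eqref{E:sections} gives $ab=1$. Likewise $f^*x_0$ is a nonzero section of
$\OO(an_0)$, so $a\geq0$. Hence $a=b=1$.

By Proposition \ref{P:formal}(ii), $f\cong\bar F$ and $f'\cong\bar F'$ for
equivariant endomorphisms $F$ and $F'$ of $\bbU_T$. By part (i) of the same
proposition, $FF'$ and $F'F$ lie in $\partial(\Gm(T))$. So $F$ is invertible,
that is, $F\in G(T)$. This proves local essential surjectivity.

A fully faithful and locally essentially surjective morphism to a stack
identifies that stack with the stackification of the source
\cite[Tag 02ZN]{Stacks}. This gives the equivalence, and identifies $\pi_0$ and
$\pi_1$ with the sheaf cokernel and the kernel of $\partial$. The kernel is
defined by $\lambda^{n_0}=\cdots=\lambda^{n_r}=1$, so it is $\mu_d$.
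\end{proof}

\section{Some examples}\label{S:Examples}

The following examples show which hypotheses the proof does and does not need.

\begin{ex}{\em Weights $4,6$ over $\bbZ$.}
Here $G=\Gm^2$ and $\partial(\lambda)=(\lambda^4,\lambda^6)$. For the fppf
topology we get $\pi_1=\mu_2$ and $\pi_0\cong\Gm$, through
$(a,b)\mapsto a^3b^{-2}$. This stack is not Deligne--Mumford in characteristics
$2$ and $3$. The criterion for full faithfulness in
\cite[Proposition 6.2]{Actions} is stated for proper Deligne--Mumford stacks,
whereas Proposition \ref{P:formal} imposes no condition on stabilizers.
\end{ex}

\begin{ex}{\em A divisor that is not invariant.}
Let $r=1$ and $R=k[\varepsilon]/(\varepsilon^2)$, with $k$ a field. The
equation $g=x_0+\varepsilon x_1^{-1}$ defines a closed, locally principal
subscheme of $\bbU$ that misses the $x_0$-axis. It is contained in
$\{x_0^2=0\}$, so Lemma \ref{L:monic} applies. But its monic equation $g$ does
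not lie in $A$. In the proof of Proposition \ref{P:linebundles}, homogeneity is
what excludes such a pole.
\end{ex}

\begin{ex}{\em A single weight.}
The standing assumption $r\geq1$ is necessary. The stack $\PP(n)$ classifies
fppf $\mu_n$-torsors, and inversion on $\mu_n$ induces a self-equivalence of
it. For $n\geq3$ this acts nontrivially on stabilizers, whereas every $\bar F$
acts trivially on them.
\end{ex}

\section{Group actions on weighted projective stacks}\label{S:Application}

An action of a group scheme $H$ on $\PP$ is a weak monoidal functor
$\varphi\colon H\to\AUT\PP$. Noohi's lifting theorem
\cite[Theorem 9.1]{Actions} is proved using butterflies and Colliot-Th\'el\`ene's
classification of central extensions \cite[Corollary 5.7]{CT}. We deduce it
from Theorem \ref{T:main} by the standard argument for splitting an extension
by $\Gm$. This uses Rosenlicht's lemma \cite{Rosenlicht} (see also
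\cite{Jaffe}): if $X$ and $Y$ are irreducible affine varieties over an
algebraically closed field, then every unit on $X\times Y$ is the product of a
unit on $X$ and a unit on $Y$.

\begin{thm}\label{T:lift}
Let $H$ be a smooth connected linear algebraic group over a field $k$, with
$\Pic(H)=0$. Then every action $\varphi$ of $H$ on $\PP_k$ is monoidally
isomorphic to $\Phi\circ\rho$ for some homomorphism $\rho\colon H\to G_k$. In
particular, it lifts to an action on $\bbA^{r+1}_k$.
\end{thm}

\begin{proof}
Let $\widetilde H(T)$ be the set of triples $(h,F,\theta)$ with $h\in H(T)$,
$F\in G(T)$ and $\theta\colon\bar F\Ra\varphi(h)$. The monoidal structure of
$\varphi$ makes $\widetilde H$ a sheaf of groups. By Theorem \ref{T:main}, the
projection $\widetilde H\to H$ has kernel $\Gm$ and is Zariski locally
surjective, so it is a $\Gm$-torsor. As $\Pic(H)=0$, it has a section $\tau$,
which we normalize by $\tau(1)=1$.

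The unit $c(h,h')=\tau(h)\tau(h')\tau(hh')^{-1}$ on $H\times H$ equals $1$ when
$h=1$ or $h'=1$. Rosenlicht's lemma, applied over $\bar k$, gives
$c(h,h')c(1,1)=c(h,1)c(1,h')$. So $c=1$ and $\tau$ is a homomorphism. Its
second component is $\rho$, and its third is the required monoidal isomorphism.
\end{proof}

\end{document}
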